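\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Scissors congruence is in $\P$,\\ and exponentially many pieces suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given two polyhedra in $\R^3$ with algebraic vertices, we decide in
deterministic polynomial time whether one can be cut up and reassembled
into the other. The same holds in $\R^4$. We also make Sydler's theorem
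quantitative: if two polyhedra in $\R^3$ with total description length $n$
are scissors congruent, then $2^{\poly(n)}$ pieces suffice. This is optimal
up to the polynomial. Both results are unconditional, and both allow the
coordinates to generate a number field of exponential degree.
\end{abstract}

\section{Introduction}

Two polytopes are \emph{scissors congruent} if one can be cut into finitely
many polytopes that can be moved by isometries to form the other. Hilbert's
third problem asked whether polyhedra of equal volume always have this
property. Dehn \cite{Dehn} showed that they do not, using the invariant
\[
D(P)=\sum_e \ell_e\otimes\theta_e\ \in\ \R\otimes_\Q(\R/\pi\Q).
\]
Here $\ell_e$ is the length of the edge $e$ and $\theta_e$ is its dihedral
angle. Sydler \cite{Sydler} proved that volume and $D$ are the only
obstructions, and Jessen \cite{Jessen4} extended this to dimension 4.

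These theorems leave two quantitative problems. How hard is it to tell
whether two given polyhedra are scissors congruent? If they are, how many
pieces are needed? We answer both when the coordinates are real algebraic
numbers, each given by its own minimal polynomial.

\begin{theorem}\label{th:decide}
Let $P$ and $Q$ be polytopes in $\R^3$ or $\R^4$, described by lists of
simplices with algebraic coordinates. Whether they are scissors congruent
can be decided in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{th:pieces}
If $P,Q\subset\R^3$ are scissors congruent and their description has length
$n$, then they have a common dissection into $2^{\poly(n)}$ tetrahedra.
\end{theorem}

An exponential bound is the best possible. Each piece of a unit cube has
diameter at most $\sqrt3$, so at least $2^n/\sqrt3$ pieces are needed to
make a $2^n\times2^{-n}\times1$ box. In particular, a dissection cannot
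serve as a short certificate for Theorem~\ref{th:decide}.

The obstacle to Theorem~\ref{th:decide} is that the numbers $\ell_e$ and
$\exp(i\theta_e)$ can generate a field of exponential degree. Standard exact
arithmetic in that field takes exponential time, and the standard separation
bounds ask for exponentially many digits. We avoid the field by showing that
all of the relevant relations can be read from traces and norms between the
numbers taken two at a time.

For Theorem~\ref{th:pieces}, we use the results of Sydler and Jessen only as
existence statements. They imply that in a semialgebraic family of scissors
congruences, almost every member has a neighborhood where the complexity is
bounded. We reduce everything to exponentially many well-placed members of
two fixed families. The link with arithmetic is that an integer polynomial
with a root on the unit circle describes a closed equilateral polygon in the
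plane.

\subsection{Related work}

Kreinovich \cite{Kreinovich} showed that scissors congruence of algebraic
polytopes in $\R^3$ and $\R^4$ is decidable. Demaine \cite{Demaine} lists an
efficient test as an open problem. For rational vertices the angles lie in
quadratic fields, and Conway, Radin, and Sadun \cite{CRS} determined the
relations among them. Bl\"omer \cite{Blomer} gave a polynomial-time zero
test for sums of real radicals. Ge \cite{Ge} computed multiplicative
relations in polynomial time within one explicitly given number field, and we
call his algorithm as a subroutine. The use of Galois representations to
study relations among algebraic numbers is classical; see Girstmair
\cite{Girstmair}. Fili and Miner \cite{FM} treat norms as orthogonal
projections, as we do in Lemma~\ref{l:average}.

For polygons, pseudopolynomial bounds on the number of pieces are known,
even for hinged dissections \cite{Hinged}. We do not know of an earlier bound
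in Sydler's theorem beyond the computable one that follows from
decidability. Our proof borrows three ideas. Dilation makes polyhedra modulo
prisms into a vector space, and it can be used to cancel a common summand;
this goes back to Sydler and Hadwiger \cite{Hadwiger}. Dupont and Sah
\cite{DS} relate that vector space to the homology of groups of motions.
Finally, a cocycle that behaves well almost everywhere can be corrected so
that it behaves well everywhere, as in Moore \cite{Moore} and in Blum, Luby,
and Rubinfeld \cite{BLR}.

\section{Algebraic numbers}\label{s:numbers}

We write $\poly(n)$ for a quantity bounded by a polynomial in $n$ with
absolute constants. An algebraic number is encoded by all coefficients of its
primitive minimal polynomial, in binary, together with a rational disk that
isolates it. Its \emph{size} is the length of this encoding.

We use the following standard facts \cite{KLL,Lenstra}. Given a
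\emph{bounded} number of algebraic numbers, we can construct the field that
they generate in polynomial time, with each of them expressed in a primitive
element. In polynomial time we can also perform one arithmetic operation,
take a square root, compare two real numbers, or take a trace or norm to a
given subfield. All conjugates of a nonzero number of size $n$ have absolute
value between $2^{-\poly(n)}$ and $2^{\poly(n)}$.

For a Laurent polynomial or an element of a group ring, $\|F\|$ denotes the
sum of the absolute values of its coefficients.

\section{Algebra}

\subsection{Additive and multiplicative relations}

\begin{theorem}[Ge \cite{Ge}; see also \cite{LS}]\label{th:ge}
Given a number field $K$ and $\beta_1,\dots,\beta_m\in K^\times$, a basis of
the lattice $\{e\in\Z^m:\prod_i\beta_i^{e_i}=1\}$ can be computed in
deterministic polynomial time. The field $K$ is part of the input.
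\end{theorem}

We need a version in which no common field is given.

\begin{lemma}\label{l:average}
Let a finite group $G$ act linearly on a rational vector space. For
$1\le j\le m$, let $x_j$ be a vector fixed by a subgroup $H_j$, and let $E_j$
be the operator that averages over $H_j$. If $x=\sum_i q_ix_i$ with
$q\in\Q^m$, then $x=0$ if and only if $E_jx=0$ for every $j$.
\end{lemma}

\begin{proof}
The orbits of the $x_j$ span a finite-dimensional space, which has a
positive definite $G$-invariant inner product. Each $E_j$ is self-adjoint and
fixes $x_j$. Hence
\[
\langle x,x\rangle=\sum_j q_j\langle x,E_jx_j\rangle
=\sum_j q_j\langle E_jx,x_j\rangle.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:relations}
Given nonzero algebraic numbers $\alpha_1,\dots,\alpha_m$, we can compute
bases of
\[
\mathcal A(\alpha)=\Big\{q\in\Q^m:\sum_i q_i\alpha_i=0\Big\},\qquad
\mathcal M(\alpha)=\Q\cdot\Big\{e\in\Z^m:\prod_i\alpha_i^{e_i}=1\Big\}
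\]
in deterministic polynomial time.
\end{theorem}

\begin{proof}
Let $K_j=\Q(\alpha_j)$, $K_{ij}=\Q(\alpha_i,\alpha_j)$, and
$d_{ij}=[K_{ij}:K_j]$. The algorithm constructs only these fields. For the
analysis, let $L/\Q$ be a finite Galois extension containing them, and put
$G=\Gal(L/\Q)$ and $H_j=\Gal(L/K_j)$.

First apply Lemma~\ref{l:average} to the additive group of $L$. We have
$E_j\alpha_i=\Tr_{K_{ij}/K_j}(\alpha_i)/d_{ij}$. Thus
$q\in\mathcal A(\alpha)$ exactly when
\[
\sum_i\frac{q_i}{d_{ij}}\Tr_{K_{ij}/K_j}(\alpha_i)=0\quad\text{in }K_j
\]
for every $j$. This is a rational linear system of polynomial size.

Next apply the lemma to $L^\times\otimes\Q$, in which $\mathcal M(\alpha)$ is
the space of linear relations among the vectors $\alpha_i\otimes1$. Now
\[
E_j(\alpha_i\otimes1)=\beta_{ij}\otimes\frac1{d_{ij}},\qquad
\beta_{ij}=N_{K_{ij}/K_j}(\alpha_i).
\]
The map $K_j^\times\otimes\Q\to L^\times\otimes\Q$ is injective. So
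$q\in\mathcal M(\alpha)$ exactly when
\[
(q_i/d_{ij})_i\in\mathcal M(\beta_{1j},\dots,\beta_{mj})
\]
for every $j$. Theorem~\ref{th:ge} computes each space on the right, and
linear algebra finishes the computation.
\end{proof}

\subsection{Polynomial identities}

To dissect, we will need to derive each relation from the minimal polynomials
of the numbers involved. The derivation may have exponential length, but its
coefficients must not be doubly exponential.

\begin{lemma}\label{l:ideal}
Let $z=(z_1,\dots,z_m)$ be nonzero algebraic numbers of total size at most
$n$, with minimal polynomials $f_i$. Let
$F\in\Z[x_1^{\pm1},\dots,x_m^{\pm1}]$ vanish at $z$. Suppose that either
\begin{enumerate}
\item $F=x^e-1$ with every $|e_i|\le2^n$; or
\item $\|F\|\le2^n$ and all exponents in $F$ lie in $[-2,2]$.
\end{enumerate}
Then there are integer Laurent polynomials $u,h_1,\dots,h_m$, each of norm
$2^{\poly(n)}$, such that $u(z)$ is a positive integer and
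\[
uF=\sum_i h_i\,f_i(x_i).
\]
\end{lemma}

\begin{proof}
In case 2, put $e=0$. Call $a\in\Z^m$ \emph{near} if $a=te+\delta$ with
$t\in\R$ and every $|\delta_i|\le2$. Each exponent vector of $F$ is joined to
$0$ by a path of $2^{\poly(n)}$ near vectors, in which each step changes one
coordinate by $\pm1$. In case 1, such a path comes from rounding the segment
from $0$ to $e$.

Let $d_i=\deg f_i$, and let $b_i$ be the product of the leading and constant
coefficients of $f_i$. Let $Y$ be the grid of all $y$ with $f_i(y_i)=0$ for
every $i$, and let $Z\subseteq Y$ be the Galois orbit of $z$. Then
$|Y|=2^{\poly(n)}$. Put
\[
M=\prod_i b_i^{2d_i+2}\,|\res(f_i,f_i')|,\qquad
u_a(x)=M\sum_{y\in Z}y^a\prod_i\frac{f_i(x_i)}{(x_i-y_i)f_i'(y_i)}.
\]
The polynomial $u_a$ has rational coefficients and degree less than $d_i$ in
$x_i$. It takes the value $My^a$ at $y\in Z$ and vanishes on $Y\setminus Z$.

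Suppose that $a$ is near and $y\in Z$. Since $y^e=1$, every absolute value,
archimedean or not, satisfies
\[
|y^a|=\prod_i|y_i|^{\delta_i}\le\prod_i\max(|y_i|,|y_i|^{-1})^2.
\]
The numbers $b_iy_i^{\pm1}$ are algebraic integers, so $y^a\prod_i b_i^2$ is
one too. The number $\res(f_i,f_i')/f_i'(y_i)$ and the coefficients of
$f_i(x_i)/(x_i-y_i)$ are integer polynomials in $y_i$ of degree less than
$d_i$ and norm $2^{\poly(n)}$. It follows that $u_a$ has integer coefficients
and that $\|u_a\|=2^{\poly(n)}$.

Now let $a$ and $a'$ be near, with $a'-a$ the $i$th unit vector. Then
$x_iu_a-u_{a'}$ vanishes on $Y$. It has degree at most $d_i$ in $x_i$ and
less than $d_j$ in every other $x_j$. By interpolation it equals $hf_i(x_i)$
for some $h$ that does not involve $x_i$. Gauss's lemma shows that $h$ has
integer coefficients, and the coefficient of $x_i^{d_i}$ shows that
$\|h\|\le\|u_a\|$.

For each exponent $a$ of $F$, telescoping along the path expresses
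$x^au_0-u_a$ as a combination of the $f_i$ with coefficients of norm
$2^{\poly(n)}$. Write $F=\sum_aF_ax^a$. Since $F$ vanishes on $Z$, the
polynomial $\sum_aF_au_a$ vanishes on $Y$ and is therefore zero. So we can
take $u=u_0$, with $u(z)=M$.
\end{proof}

\section{The algorithm}

\subsection{Description of polytopes}

We describe a polytope by a list of full-dimensional simplices with disjoint
interiors. They need not meet face to face, and their union need not be
convex or connected. The other usual descriptions reduce to this one in
polynomial time. For a convex hull, or a union of overlapping simplices, we
form the arrangement of the relevant hyperplanes and triangulate its cells
without new vertices. The dimension is fixed, so each vertex and each sign
test involves boundedly many input numbers, and Section~\ref{s:numbers}
applies.

We allow all isometries. In $\R^3$, forbidding reflections costs only a
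constant factor in the number of pieces, by Gerling's classical dissection of
a tetrahedron into its mirror image; see \cite{Dupont}.

\subsection{Proof of Theorem~\ref{th:decide}}

In $\R^4$, the sum defining $D(P)$ runs over the 2-faces, and $\ell_e$ means
area. In both dimensions, $D$ is additive under dissection.

\begin{theorem}[Dehn \cite{Dehn}, Sydler \cite{Sydler}, Jessen
\cite{Jessen4}]\label{th:sydler}
Two polytopes in $\R^3$, or in $\R^4$, are scissors congruent if and only if
they have the same volume and the same invariant $D$.
\end{theorem}

For $|z|=1$, let $\theta(z)\in\R/\pi\Q$ be the argument of $z$. The rational
relations among $\theta(z_1),\dots,\theta(z_m)$ form the space
$\mathcal M(z)$. Hence, for $c\in\C^m$,
\begin{equation}\label{e:zero}
\sum_i c_i\otimes\theta(z_i)=0\iff c\in\C\cdot\mathcal M(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:decide}]
For each simplex, compute its volume and all of its numbers $\ell_e$ and
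$z_e=\exp(i\theta_e)$. Each of these is obtained from at most 20 coordinates
by boundedly many arithmetic operations and square roots.

The equation $\vol P=\vol Q$ is an additive relation among the volumes of the
simplices, so Theorem~\ref{th:relations} decides it. Next, list the pairs
$(\ell_i,z_i)$ from all of the simplices, negating $\ell_i$ for those in $Q$.
By \eqref{e:zero}, $D(P)=D(Q)$ if and only if $\ell$ is orthogonal to the
rational subspace $\mathcal M(z)^\perp$. This says that
\[
\mathcal M(z)^\perp\subseteq\mathcal A(\ell).
\]
Theorem~\ref{th:relations} computes both spaces, and Theorem~\ref{th:sydler}
shows that the two tests suffice.
\end{proof}

\section{Dissections}

\subsection{The cost of a relation}

Let $V$ be the complex vector space with a basis element $[T]$ for each
tetrahedron $T\subset\R^3$, and extend $D$ to a linear map
$V\to\C\otimes_\Q(\R/\pi\Q)$. A \emph{prism} is a solid Minkowski sum of a
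triangle and a segment. A \emph{move} is an expression of one of these forms,
with $c\in\C$:
\begin{enumerate}
\item $c[T']-c\lambda[T]$, where $T'$ is congruent to $\lambda T$ and
$\lambda>0$;
\item $c[T]-\sum_j c[T_j]$, where the $T_j$ dissect $T$;
\item $\sum_j c[T_j]$, where the $T_j$ dissect a prism.
\end{enumerate}
Give each term $c[T]$ the weight $1+|c|\diam T$. Let $\cost(x)$ be the
infimum of the total weight of the terms, over all expressions of $x$ as a
sum of moves. Then
\[
\cost(x+y)\le\cost(x)+\cost(y),\qquad \cost(cx)\le\max(1,|c|)\cost(x).
\]
If $D(x)=0$, then $\cost(x)$ is finite. To see this, treat the real and
imaginary parts separately, use move 1 to make all coefficients $\pm1$,
balance the volumes with a prism, and apply Theorem~\ref{th:sydler}.

We also need the image of $D$.

\begin{theorem}[Jessen \cite{Jessen}; see also \cite{DS,Dupont}]
\label{th:image}
An element $\sum_j\ell_j\otimes\theta_j$ is a difference of Dehn invariants
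of polyhedra if and only if $\sum_j\ell_j\,d\theta_j=0$ in the module of
K\"ahler differentials $\Omega^1_{\R/\Q}$. Here
$d\theta=\cos\theta\,d(\sin\theta)-\sin\theta\,d(\cos\theta)$.
\end{theorem}

We have $\cos\theta\,d\theta=d(\sin\theta)$ and
$\sin\theta\,d\theta=-d(\cos\theta)$. So for unit complex numbers $z_j$,
\begin{equation}\label{e:closed}
\sum_j z_j=0\quad\Longrightarrow\quad\sum_j z_j\otimes\theta(z_j)\in D(V).
\end{equation}

Call a set \emph{$\sigma$-semialgebraic} if it is a countable union of
semialgebraic sets. Every open set is an example. So is the condition
\eqref{e:zero} on $(c,z)$, because it says that $c$ is spanned by finitely
many integer vectors $e$ with $z^e=1$. Call a function \emph{tame} if its
domain has a countable partition into semialgebraic sets on each of which the
function is semialgebraic. For values in $V$, this means that on each part
the function is a sum of a fixed number of semialgebraically varying terms.
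Compositions of tame functions are tame. By semialgebraic choice \cite{BCR},
a $\sigma$-semialgebraic relation that has a solution for every parameter has
a tame choice of solution.

\begin{lemma}\label{l:generic}
Let $U\subseteq\R^k$ be open, and let $x:U\to V$ be tame with $D\circ x=0$.
Then almost every point of $U$ has a neighborhood on which $\cost(x)$ is
bounded.
\end{lemma}

\begin{proof}
An expression of weight less than $N$ has fewer than $N$ terms. By the
Tarski--Seidenberg theorem, the condition $\cost(x)<N$ is therefore
semialgebraic on each part of the partition for $x$. So $U$ is a countable
union of semialgebraic sets on each of which the cost is bounded. The
boundary of a semialgebraic set has measure zero.
\end{proof}

\subsection{Equilateral polygons}

A \emph{planar $k$-simplex} is an ordered tuple of $k+1$ distinct points of
$\C$. It is \emph{short} if its diameter is at most $11/10$. We form integer
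chains with the usual boundary operator. A \emph{motion} is a map
$p\mapsto\zeta p+w$ with $|\zeta|=1$, and it acts on $V$ as multiplication
by $\zeta$. This action preserves cost. A sequence of unit steps with sum
zero, traced from any starting point, gives a 1-cycle that we call a
\emph{polygon}.

\begin{lemma}\label{l:cocycle}
There is a tame, motion-equivariant map $\Phi$ from short 2-simplices to $V$,
extended linearly to chains, with these properties:
\begin{enumerate}
\item $\cost\Phi(\partial\sigma)=O(1)$, uniformly over all short 3-simplices
$\sigma$.
\item If $\partial y$ is a polygon with steps $z_j$, then
$D\Phi(y)=\sum_j z_j\otimes\theta(z_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0<|w|<2$, then $w=z+z'$ for a unique unordered pair of unit numbers. Put
$s(w)=z\otimes\theta(z)+z'\otimes\theta(z')$. For $|\zeta|=1$,
\begin{equation}\label{e:rotate}
s(\zeta w)=\zeta s(w)+\zeta w\otimes\theta(\zeta).
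\end{equation}
Regard $s$ as a 1-cochain by setting $s(a,b)=s(b-a)$. If $\sigma$ is a
2-simplex of diameter less than 2, then $s(\partial\sigma)\in D(V)$ by
\eqref{e:closed}, and $s(\partial\sigma)$ is equivariant by \eqref{e:rotate}.
Each orbit of simplices has a unique representative that begins with $0$ and
a positive real number, and its stabilizer is trivial. By making a tame
choice on these representatives, we obtain a tame equivariant map $\tau$ to
$V$ with $D\tau(\sigma)=s(\partial\sigma)$.

For a 3-simplex $q$ of diameter less than 2, we have $D\tau(\partial q)=0$.
Let $U_N\subset\C^4$ be the interior of the set of such $q$ with
$\cost\tau(\partial q)<N$. Let $B_3$ be the set of all quadruples of diameter
at most 2 that are not in $U_N$. It is closed and invariant under motions.
Put $\eta=1/100$. By Lemma~\ref{l:generic}, we can fix $N$ so that the slice
of $B_3$ over any given first point has measure less than $\eta^3$. For
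$j=2,1,0$, let
\[
B_j=\big\{(p_0,\dots,p_j):
\operatorname{area}\{p:(p_0,\dots,p_j,p)\in B_{j+1}\}\ge\eta\big\}.
\]
These sets are invariant. They are closed because the area of the compact
fibers is upper semicontinuous. By Fubini's theorem, $B_0$ is empty.

We now assign a center $p(\sigma)$ to every short simplex $\sigma$ of
dimension $j\le3$, by induction on $j$. A vertex is its own center. In
general, $p(\sigma)$ is to lie within $3/10$ of the first vertex of $\sigma$.
For every full flag of faces $\sigma_0\subset\dots\subset\sigma_j=\sigma$, we
require the points $p(\sigma_0),\dots,p(\sigma_j)$ to be distinct and to form
a tuple outside $B_j$. There are at most 24 flags, and by induction each one
excludes a set of area less than $\eta$. Since $24\eta<\pi(3/10)^2$, a choice
exists. The requirements are $\sigma$-semialgebraic and invariant, so we can
make $p$ tame and equivariant.

Let $\sd$ be barycentric subdivision with these centers in place of the
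barycenters. It is a chain map. Its simplices have diameter at most
$11/10+6/10<2$, so we can define $\Phi=\tau\circ\sd$. If $\sigma$ is a short
3-simplex, then all 24 simplices of $\sd\sigma$ lie in $U_N$. Thus
$\cost\Phi(\partial\sigma)\le24N$, which is property 1.

For property 2, note that $D\Phi(y)=s(\sd\partial y)$. Let $\omega=p(0,1)$.
By \eqref{e:rotate}, a unit edge with step $z$ contributes
\[
s(z\omega)-s(z(\omega-1))=z\otimes\theta(z)+z\big(s(\omega)-s(\omega-1)\big).
\]
The last term sums to zero around a polygon.
\end{proof}

We will use a simple way to fill cycles. Suppose that a cycle of dimension 1
or 2 has at most $M$ simplices, each of diameter at most $\delta$, and that
its support has diameter at most $M$. Shrink it toward a nearby point by
$O(M)$ homotheties, each moving the vertices by at most $1/20$. Join
consecutive copies by the standard chain homotopy, and cone off the last
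copy. For a generic choice of the point, no simplex has a repeated vertex.
This gives a filling by $O(M^2)$ simplices of diameter at most $\delta+1/20$.

For a polygon $\gamma$, let $\Psi(\gamma)$ be the value of $\Phi$ on such a
filling. Suppose that a signed sum of polygons vanishes as a 1-chain, and
that their total length and the diameter of their union are at most $M$.
Then the signed sum of their fillings is a 2-cycle, which we can fill in turn
with short simplices. By Lemma~\ref{l:cocycle},
\begin{equation}\label{e:sum}
\sum_j\pm\gamma_j=0\quad\Longrightarrow\quad
\cost\Big(\sum_j\pm\Psi(\gamma_j)\Big)=\poly(M).
\end{equation}
In particular, up to polynomial cost, $\Psi$ is independent of the filling
and is equivariant.

Let $\varepsilon:\Z[S^1]\to\C$ be the evaluation map on the group ring of the
unit circle. If $\varepsilon(F)=0$, then $F$ defines a polygon that starts at
$0$: each term $\pm(z)$ gives a step $\pm z$, and we take the steps in any
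order. Let $\Psi(F)$ be the value of $\Psi$ on this polygon, with
$\Psi(0)=0$.

\begin{lemma}\label{l:linear}
Let $h_i,F_i\in\Z[S^1]$, with $\varepsilon(F_i)=0$ and
$\sum_i\|h_i\|\,\|F_i\|\le M$. For any choices of orders and fillings,
\[
\cost\Big(\Psi\Big(\sum_i h_iF_i\Big)-\sum_i\varepsilon(h_i)\Psi(F_i)\Big)
=\poly(M).
\]
\end{lemma}

\begin{proof}
A polygon $\gamma$ with steps $(z,-z)$ or $(z,z',-z,-z')$ is preserved as a
1-chain by a half-turn. A half-turn acts on $V$ by $-1$, so $2\Psi(\gamma)$,
and hence $\Psi(\gamma)$, has cost $O(1)$. Deleting two consecutive opposite
steps, or exchanging two consecutive steps, changes a polygon by at most
three polygons of these kinds.

Expand each $h_i$ as a sum of terms $\pm(\zeta)$. For each term, rotate the
polygon of $F_i$ by $\pm\zeta$, and concatenate all of the results. We can
convert the concatenation to the polygon of $\sum_i h_iF_i$ by $O(M^2)$
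exchanges and deletions. Now apply \eqref{e:sum} and equivariance.
\end{proof}

Let $z=(z_1,\dots,z_m)$ be unit numbers, and let $F$ be an integer Laurent
polynomial with $F(z)=0$. Write $\Psi(F;z)$ for the value of $\Psi$ on the
image of $F$ under $x_i\mapsto(z_i)\in\Z[S^1]$. Lemma~\ref{l:cocycle} gives
\begin{equation}\label{e:dehn}
D\Psi(F;z)=\sum_i z_i\,\partial_iF(z)\otimes\theta(z_i).
\end{equation}
For each algebraic unit number $z$, with minimal polynomial $f$, we fix
\[
W(z)=\frac{\Psi(f;z)}{zf'(z)}\in V.
\]
Its Dehn invariant is $1\otimes\theta(z)$.

From now on, $x\approx y$ means that $\cost(x-y)=2^{\poly(n)}$.

\begin{lemma}\label{l:expand}
Under the hypotheses of Lemma~\ref{l:ideal}, if every $|z_i|=1$, then
\[
\Psi(F;z)\approx\sum_i z_i\,\partial_iF(z)\,W(z_i).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:linear} to both sides of $uF=\sum_i h_if_i$ to obtain
\[
u(z)\Psi(F;z)\approx\sum_i h_i(z)\Psi(f_i;z_i).
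\]
Differentiating the same identity gives
$u(z)\,\partial_iF(z)=h_i(z)f_i'(z_i)$. Substitute this and divide by
$u(z)\ge1$.
\end{proof}

\subsection{Tetrahedra}

\begin{lemma}\label{l:tet}
Let $T$ be a tetrahedron of diameter at most 1, whose coordinates have size
$\poly(n)$. There are algebraic numbers $\ell_i\in\R$ and $z_i\in S^1$ of
size $\poly(n)$ such that
\[
[T]\approx\sum_{i=1}^{144}\ell_iW(z_i).
\]
\end{lemma}

\begin{proof}
Let $S$ be any tetrahedron, with face areas $A_j$. The Gram matrix $G$ of its
outward unit normals has entries $1$ on the diagonal and $-\cos\theta_{jk}$
elsewhere. It has rank 3, and its kernel is spanned by $(A_j)$. So its
adjugate is $\kappa(A_jA_k)$ for some $\kappa>0$. Since
$2A_jA_k\sin\theta_{jk}=3\ell_{jk}\vol S$, we obtain
\[
\frac{\partial\det G}{\partial\theta_{jk}}
=2\kappa A_jA_k\sin\theta_{jk}=3\kappa\,\ell_{jk}\vol S.
\]
Now $\det(2G)$ is a fixed integer Laurent polynomial $\Gamma$, with exponents
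in $[-2,2]$, evaluated at the six numbers $z_e=\exp(i\theta_e)$. Thus
\begin{equation}\label{e:gram}
\Gamma(z)=0,\qquad z_e\,\partial_e\Gamma(z)=c_S\,\ell_e,
\end{equation}
where $c_S\ne0$ does not depend on $e$. By \eqref{e:dehn}, the element
\[
x(S)=[S]-\Psi(\Gamma;z)/c_S
\]
has Dehn invariant zero.

Let $S(t)$ have the vertices $0$, $(t_1,0,0)$, $(t_2,t_3,0)$, and
$(t_4,t_5,t_6)$, where $t_1t_3t_6\ne0$. Choose the order and the filling so
that $x(S(t))$ is tame. By Lemma~\ref{l:generic}, there is a compact set
$K\subset\R^6$ of measure less than $1/24$ such that $S(t)$ is nondegenerate
and $\cost x(S(t))=O(1)$ for all $t\in[-3,3]^6\setminus K$. Fix $0<\rho<1$ so
that the $\rho$-neighborhood of $K$ also has measure less than $1/24$.

For each face of $T$ of dimension 1, 2, or 3, independently choose a center
in its affine span, uniformly within distance 1 of its barycenter. Each of
the 24 full flags of $T$ gives a tetrahedron, spanned by a vertex and three
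centers. Coning successively from the centers shows that the indicator
function of $T$ is almost everywhere a signed sum of the indicators of these
tetrahedra. In an orthonormal frame adapted to its flag, each one is $S(t)$
for a random $t\in[-2,2]^6$ with density at most 1. Hence some choice of
centers puts all 24 values of $t$ outside the $\rho$-neighborhood of $K$.

Round the barycentric coordinates of the centers to rationals with a fixed
denominator, large enough that every $t$ moves by less than $\rho$. These
coordinates have absolute value $2^{\poly(n)}$, so the resulting tetrahedra
$S_1,\dots,S_{24}$ have size $\poly(n)$. Cutting along all face planes shows
that $[T]-\sum_r\pm[S_r]$ has cost $O(1)$. Finally, Lemma~\ref{l:expand} and
\eqref{e:gram} give
\[
[S_r]\approx\Psi(\Gamma;z)/c_{S_r}\approx\sum_e\ell_eW(z_e),
\]
where the sum is over the edges of $S_r$. Division by $c_{S_r}$ is allowed
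because it is a nonzero algebraic number of size $\poly(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pieces}}

Write $A\sim B$ if $A$ and $B$ have a common dissection into $2^{\poly(n)}$
tetrahedra, and write $+$ for disjoint union. Overlaying two dissections
multiplies their sizes, up to a constant. So we may use transitivity a
bounded number of times.

We recall two elementary dissections \cite{Hadwiger}. First, for
$\lambda,\mu>0$, the tetrahedron $(\lambda+\mu)T$ splits into copies of
$\lambda T$ and $\mu T$ and two prisms, of volumes $3\lambda^2\mu\vol T$ and
$3\lambda\mu^2\vol T$. Second, a prism or box of diameter at most $R$ and
volume $v\ge1/R$ can be made into a $1\times1\times v$ box with $\poly(R)$
pieces. To do this, slice it to make a right prism, turn its base into a
rectangle, and use the planar dissection between rectangles twice.

\begin{proof}[Proof of Theorem~\ref{th:pieces}]
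Scale by a power of 2 so that all input tetrahedra have diameter at most 1.
Let $x\in V$ be the sum of the tetrahedra of $P$ minus those of $Q$.

\medskip\noindent\emph{Step 1: $x\approx0$.}
By Lemma~\ref{l:tet}, $x\approx\sum_{i=1}^m\ell_iW(z_i)$ with data of total
size $\poly(n)$. Every move has Dehn invariant zero, and so does $x$. By
\eqref{e:zero}, the vector $\ell$ lies in the span of $\mathcal M(z)$.

Theorem~\ref{th:relations} provides a basis of $\mathcal M(z)$ that consists
of integer vectors $e$ with $\poly(n)$ bits. Each $z^e$ is a root of unity in
a field of degree $2^{\poly(n)}$, so its order is $2^{\poly(n)}$. After
multiplying $e$ by this order, we have $z^e=1$. Then $x^e-1$ maps to zero in
$\Z[S^1]$, and Lemma~\ref{l:expand} gives
\[
\sum_i e_iW(z_i)\approx0.
\]
By Cramer's rule, the coefficients of $\ell$ in this basis have absolute
value $2^{\poly(n)}$. Therefore $x\approx0$.

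\medskip\noindent\emph{Step 2: a stable dissection.}
Take the real part of an expression of $x$ as a sum of moves with total
weight $2^{\poly(n)}$. Interpret each term $c[T]$ as the solid $|c|T$,
counted with the sign of $c$. Each move becomes a congruence, a dissection,
or a prism. Combining two terms with the same $T$ takes one more dissection
and two prisms. Thus, in the free abelian group on congruence classes of
solids,
\[
P-Q=\sum_j(A_j-B_j)+\sum_j\pm\Pi_j.
\]
Here $A_j$ and $B_j$ are sums of solids with $A_j\sim B_j$, and the $\Pi_j$
are prisms. The number of solids and their diameters are $2^{\poly(n)}$.

The prisms may be very thin, so we treat them by subtraction. Each is the
difference of two prisms in the same direction that are longer than 1 and
than the diameter of their base. Each of those becomes a right prism after
one cut, and then a box with boundedly many pieces. Its base $a\times b$ is a
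signed sum of the rectangles $(a+1)\times(b+1)$, $(a+1)\times1$,
$1\times(b+1)$, and $1\times1$. All sides are now at least 1, so we can
convert the boxes to boxes with a unit square base and stack them. The
positive and negative stacks are equal because $\vol P=\vol Q$.

We may therefore omit the prisms from the equation. It then says that
$P+\sum_jB_j$ and $Q+\sum_jA_j$ consist of the same solids. With
$X=\sum_jB_j$, this gives
\[
P+X\sim Q+X,
\]
where $X$ consists of at most $M=2^{\poly(n)}$ tetrahedra of diameter at most
$M$.

\medskip\noindent\emph{Step 3: cancellation.}
For an integer $k\ge2$, let $A^{(k)}$ denote $k$ copies of $A$, each scaled
by $1/k$. Let $B$ be the $1\times1\times v$ box with $v=(1-k^{-2})\vol P$.
The solid $X^{(k)}$ has at most $kM$ tetrahedra, each of which fits in a cube
of side $M/k$. Since $\vol P\ge2^{-\poly(n)}$, we can choose
$k=2^{\poly(n)}$ with
\[
M/k\le v,\qquad kM\le\lfloor k/M\rfloor^2.
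\]
The cubes then fit into $B$ in a single layer. So $B\sim X^{(k)}+Y$ for some
polyhedron $Y$.

Every tetrahedron $T$ splits into $T^{(k)}$ and $2(k-1)$ prisms, each of
volume at least $k^{-3}\vol T$. Hence $P\sim P^{(k)}+B$ and
$Q\sim Q^{(k)}+B$. Using $k$ scaled copies of the dissection from Step 2, we
conclude that
\[
P\sim P^{(k)}+X^{(k)}+Y\sim Q^{(k)}+X^{(k)}+Y\sim Q.\qedhere
\]
\end{proof}

\section{Bounds and open problems}

We have not tried to optimize either polynomial. The proof of
Theorem~\ref{th:pieces} uses Lemma~\ref{l:generic} twice, for two families
that do not depend on the input. The constants obtained this way are
absolute, but we do not know their values. Sydler's constructions might be
used to make them explicit.

Theorem~\ref{th:pieces} counts pieces and does not bound the size of their
coordinates. Can a dissection be written down in exponential time? Does the
same bound on the number of pieces hold in $\R^4$? Our lower bound comes from
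a long, thin box. We do not know whether exponentially many pieces can be
necessary for convex polyhedra with a bounded ratio of diameter to inradius.

Finally, one can ask for the complexity of spherical or hyperbolic scissors
congruence. Theorem~\ref{th:relations} is still suited to comparing Dehn
invariants, because the lengths are then logarithms or arguments of algebraic
numbers. But the volumes are sums of dilogarithms, and the kernel of the Dehn
invariant involves the Bloch group \cite{Dupont}. Is there a polynomial-time
test for the vanishing of an element of the Bloch group of
$\overline{\Q}$?

\end{document}
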